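\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Nc}{N_{\mathrm{crit}}}
\newcommand{\Nt}{N_{\mathrm{tang}}}

\begin{document}

\title[A short proof of fluctuation bounds for excursion sets]
{A short proof of the fluctuation bounds for the number of excursion sets of planar Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

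\begin{abstract}
Beliaev, McAuley and Muirhead bounded from below the fluctuations of the number of excursion/level set components of a smooth planar Gaussian field in a rectangle of scale $R$. At levels where the mean density of components has non-zero slope, their bound is of order $R$ for certain fields with positive spectral density near the origin, of larger order if this density is singular, and of order $R^{3/2}$ for the Random Plane Wave away from level zero. We prove all of these bounds by one short argument from textbook tools. The argument also shows that their hypothesis on four-arm saddle points is unnecessary.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $f:\R^2\to\R$ be a smooth, centred, stationary Gaussian field. We are concerned with how much the number of connected components of
\[
\{f\ge \ell\}\qquad\text{or}\qquad\{f=\ell\}
\]
inside a rectangle of scale $R$ varies between realisations. The obstacle in such questions is that a component can be arbitrarily large, so the count is not a sum of local contributions.

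Nazarov and Sodin \cite{NS16} proved a law of large numbers for this count, at scale $R^2$. For nodal sets of fields on the sphere they also showed that the variance grows at least like a small power of the scale \cite{NS20}. Lower bounds of the conjectured order are due to Beliaev, McAuley and Muirhead \cite{BMM22}. These apply at levels where the limiting density of components has non-zero slope, and they say more than that the variance is large: no short interval carries almost all of the distribution.

The proof in \cite{BMM22} follows the topology of the excursion set along a one-parameter family of fields. This calls for a version of Morse theory for families of functions on a domain with corners, and for an analysis of `quasi-critical points'. The proof also imports a representation of the density through upper and lower connected saddles \cite{BMM20a}, a second moment bound for critical points in shrinking height windows \cite{Mui20} and, for non-singular spectral densities, a hypothesis on four-arm saddles which is verified by percolation estimates \cite{BMM20b}.

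In this paper we prove both main theorems of \cite{BMM22} without any of these ingredients (Theorems~\ref{t:general} and~\ref{t:rpw}). All of the topology is contained in one deterministic inequality, which compares the component counts of two uniformly close functions (Lemma~\ref{l:stab}). Apart from the law of large numbers, which serves to define the density, we rely only on the Kac--Rice and Cameron--Martin formulas, the Morse lemma and the Bessel expansion of the Random Plane Wave.

\section{Main results}\label{s:results}

Write $\kappa(x)=\E(f(0)f(x))=\int e^{2\pi i t\cdot x}\,d\mu(t)$, where $\mu$ is the spectral measure of $f$. We work under the standing assumption of \cite{BMM22}, less a normalisation that we do not need.

\begin{assumption}\label{a:basic}
The centred stationary Gaussian field $f$ is almost surely $C^3$, and $\partial^\alpha\kappa(x)\to0$ as $|x|\to\infty$ for $|\alpha|\le2$. The three distinct entries of $\nabla^2f(0)$ form a non-degenerate Gaussian vector, and so does $(f(0),f(x),\nabla f(0),\nabla f(x))$ for each $x\ne0$.
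\end{assumption}

Throughout, $D$ is an open rectangle centred at the origin, $D_R=RD$, and $B(r)$ is the centred disc of radius $r$. We write $N_{\mathrm{ES}}(D_R,\ell)$ and $N_{\mathrm{LS}}(D_R,\ell)$ for the number of components of $\{f\ge\ell\}$ and $\{f=\ell\}$ respectively that lie inside $D_R$, and $\star$ stands for either of the symbols $\mathrm{ES}$, $\mathrm{LS}$. Under Assumption~\ref{a:basic} the limit
\begin{equation}\label{e:lln}
c_\star(\ell)=\lim_{R\to\infty}\frac{\E(N_\star(D_R,\ell))}{\Area(D)R^2}
\end{equation}
exists and is finite for every $\ell$ \cite{NS16,BMM20a}.

\subsection{Lower bounds on the fluctuations}
We measure fluctuations in the sense of Chatterjee \cite{Cha19}.

\begin{definition}\label{d:fluc}
Random variables $X_R$ have \emph{fluctuations of order at least} $s_R$ if there are $c_1,c_2>0$ such that $\P(X_R\notin I)\ge c_2$ whenever $R$ is large enough and $I$ is an interval of length at most $c_1s_R$.
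\end{definition}

This property passes to every sequence $R_n\to\infty$, which is how it is phrased in \cite{BMM22}. Centring $I$ at the mean shows that it implies $\mathrm{Var}(X_R)\ge c_1^2c_2s_R^2/4$.

We say that $c_\star$ has \emph{non-zero slope} at $\ell$ if there is an $\eta>0$ such that
\begin{equation}\label{e:slope}
|c_\star(\ell+a)-c_\star(\ell)|\ge\eta|a|
\end{equation}
either for all small $a>0$ or for all small $a<0$. This holds under the hypothesis of \cite{BMM22}, namely that $c_\star$ has a positive lower or a negative upper Dini derivative at $\ell$, from either side.

\subsubsection{General fields}
The first result concerns fields with enough spectral mass at low frequencies.

\begin{assumption}\label{a:spec}
On some neighbourhood of the origin, $\mu$ has a density $\rho$ which is bounded below by a positive constant.
\end{assumption}

\begin{theorem}\label{t:general}
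Suppose that $f$ satisfies Assumptions~\ref{a:basic} and~\ref{a:spec}, and set $g(r)=\inf_{B(2r)}\rho$. If $c_\star$ has non-zero slope at $\ell$, then $N_\star(D_R,\ell)$ has fluctuations of order at least $R\sqrt{g(1/R)}$. In particular its variance is of order at least $R^2g(1/R)$.
\end{theorem}

\begin{remark}
In \cite[Theorem~2.7]{BMM22} it is assumed in addition that either $g(r)\to\infty$ as $r\to0$, or four-arm saddles are rare in a quantitative sense. Theorem~\ref{t:general} needs neither condition.
\end{remark}

\subsubsection{The Random Plane Wave}
This is the field with $\kappa(x)=J_0(|x|)$, where $J_k$ denotes the Bessel function of order $k$. Its spectral measure is uniform on a circle, so Assumption~\ref{a:spec} fails. The following is \cite[Theorem~2.15]{BMM22}.

\begin{theorem}\label{t:rpw}
Let $f$ be the Random Plane Wave. If $\ell\neq0$ and $c_\star$ has non-zero slope at $\ell$, then $N_\star(D_R,\ell)$ has fluctuations of order at least $R^{3/2}$. In particular its variance is of order at least $R^3$.
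\end{theorem}

Explicit ranges of levels with non-zero slope, for the Random Plane Wave and the Bargmann--Fock field among others, can be found in \cite{BMM20b}.

\subsection{Further discussion}
More is now known for weakly correlated fields. For a class of moving average fields with rapidly decaying correlations, \cite{BMM24} proves a central limit theorem with positive limiting variance at every level. For integrable correlations, variance asymptotics were obtained in \cite{BMMcov} and a central limit theorem in \cite{McA26}, but for positivity of the limiting variance these papers refer to other work, including \cite{BMM22}. Chaos expansions have given limit theorems for the cluster count of the discrete Gaussian free field \cite{MM25}, and variance lower bounds for component counts of random eigenfunctions \cite{GKF26}. We do not know of a proof of either main theorem of \cite{BMM22}, in its full generality, other than the original one.

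\subsection{Outline of the method}
The overall plan is that of \cite{BMM22}, which builds on \cite{Cha19}. Moving the level by $a$ changes the mean count by order $R^2|a|$, and a second moment bound prevents this change from being caused by a rare event. If the move can be imitated by a mild change in the law of $f$, then the count cannot concentrate. The two imitations are also adapted from \cite{BMM22}: we add a low-frequency function to a general field, and we rescale $O(R)$ coefficients of the Random Plane Wave. Our proof differs in two respects.

First, let $b$ be the size of move at which the change of law becomes noticeable. In \cite{BMM22} one takes $|a|\ll b$, so that a total variation distance tends to zero. We take $a=Kb$ with $|K|$ a \emph{large constant}, and use only that the likelihood ratio is bounded in $L^2$. Since $b\gtrsim1/R$, the gain $|K|R^2b$ then dominates every error of order $R$. Boundary effects and close pairs of critical points can therefore be estimated crudely. Changes of measure with bounded rather than small cost are familiar in statistical mechanics (see \cite{AP19}, and the discussion of the Mermin--Wagner theorem in \cite{Cha19}), and a large drift is used to prove positivity of the variance in \cite{BMM24}.

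Second, we do not interpolate between fields. We surround level lines by collars made of gradient flow lines, and count the level lines for which this is impossible. Trapping a nodal line in a collar is an idea of Nazarov and Sodin \cite{NS09,NS16}, and the resulting inequality is akin to the stability of persistence diagrams \cite{CEH07}. It requires closeness only in the supremum norm, and it treats deterministic and random perturbations alike.

\section{Fluctuations of the component count}\label{s:fluc}

Here we deduce Theorems~\ref{t:general} and~\ref{t:rpw} from Lemmas~\ref{l:stab} and~\ref{l:mom}, which are proved in Section~\ref{s:pert} and Appendix~\ref{s:kr} respectively. From now on $f$ satisfies Assumption~\ref{a:basic}, and $D$, $\ell$ and $\star$ are fixed.

\subsection{Comparing two levels}
We suppress $R$ from the following notation. For a continuous $u:\R^2\to\R$, let $N(u)$ be the number of components of $\{u\ge0\}$ (if $\star=\mathrm{ES}$) or $\{u=0\}$ (if $\star=\mathrm{LS}$) lying inside $D_R$. Thus $N_\star(D_R,\ell)=N(f-\ell)$. If $u$ is $C^3$, let
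\[
\Nc(u,\epsilon)=\#\{x\in\overline{D_R}:\nabla u(x)=0,\ |u(x)|\le\epsilon\}.
\]
A \emph{tangency} of $u$ is a corner of $D_R$, or a point of an edge at which the derivative of $u$ along that edge vanishes. Let $\Nt(u)$ be the number of tangencies; it is unchanged when a constant is added to $u$. We call a $C^3$ function $u$ \emph{regular} if its critical points in $\overline{D_R}$ are non-degenerate and none of them lies on $\{u=0\}$.

\begin{lemma}\label{l:stab}
If $u$ is regular, $v$ is continuous and $|u-v|<\epsilon$ on $\overline{D_R}$, then
\[
N(u)-N(v)\le2\Nc(u,\epsilon)+\Nt(u).
\]
\end{lemma}

We need to estimate the right-hand side for small modifications of $f-\ell$. Let $\Sigma$ be the covariance matrix of $(f,\nabla f,\nabla^2f)(0)$. We call an almost surely $C^3$ Gaussian field $F$ \emph{admissible} if, for every $x$, the entries of $(F,\nabla F,\nabla^2F)(x)$ have means of modulus at most $|\ell|+1$, and their covariance matrix lies between $\Sigma/4$ and $4\Sigma$ in the sense of quadratic forms.

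\begin{lemma}\label{l:mom}
There is a $C=C(f,D,\ell)$ such that, for $R\ge1$ and $\epsilon\in(0,1]$, every admissible $F$ is almost surely regular and satisfies
\begin{equation}\label{e:first}
\E(\Nc(F,\epsilon))\le CR^2\epsilon\qquad\text{and}\qquad\E(\Nt(F))\le CR.
\end{equation}
Moreover
\begin{equation}\label{e:second}
\E\big(\Nc(f-\ell,\epsilon)^2\big)\le C(R^4\epsilon^2+R^2).
\end{equation}
\end{lemma}

We also need the rate of convergence in \eqref{e:lln}. This is known \cite{BMM20a}, and is quick to prove.

\begin{lemma}\label{l:mean}
For all $t\in\R$ and $R\ge1$, $\ |\E(N(f-t))-c_\star(t)\Area(D)R^2|\le CR$.
\end{lemma}

\begin{proof}
Mark the lexicographically smallest point of each bounded component at level $t$, and let $M_R$ be the number of marks in $D_R$. The tangencies cut $\partial D_R$ into $\Nt(f)$ closed segments. On each of these $f$ is strictly monotone, so each meets at most one component. Hence
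\[
N(f-t)\le M_R\le N(f-t)+\Nt(f).
\]
By stationarity $\E(M_R)$ is a constant multiple of $\Area(D_R)$, and by \eqref{e:lln} and \eqref{e:first} the constant is $c_\star(t)$. Taking expectations and using \eqref{e:first} gives the claim.
\end{proof}

Both theorems are instances of the next criterion.

\begin{proposition}\label{p:main}
Suppose that $c_\star$ has non-zero slope at $\ell$, and let $b=b_R\to0$ satisfy $\liminf_{R\to\infty}Rb_R>0$. Suppose that for each real $K$ with $|K|\ge1$ there are a constant $C_K$ and, for all large $R$, an admissible field $F=F_{K,R}$ on the same probability space as $f$, such that
\begin{enumerate}
\item $\P\big(|F-(f-\ell-Kb)|<b\text{ on }\overline{D_R}\big)\to1$ as $R\to\infty$;
\item $\P(N(F)\notin I)\le C_K\,\P(N(f-\ell)\notin I)^{1/2}$ for every interval $I$.
\end{enumerate}
Then $N_\star(D_R,\ell)$ has fluctuations of order at least $R^2b_R$.
\end{proposition}

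\begin{proof}
Put $s=R^2b$. Let $|K|\ge1$, with $K$ of the sign for which \eqref{e:slope} holds, and take $R$ large depending on $K$. Constants denoted by $C$ may change from line to line, but do not depend on $K$, $R$ or the interval $I$ below. Note that $R\le Cs$. Define
\[
u=f-\ell-Kb\qquad\text{and}\qquad\Delta=|N(f-\ell)-N(u)|.
\]
The field $u$ is admissible, and Lemma~\ref{l:mean} and \eqref{e:slope} give
\begin{equation}\label{e:lower}
\E(\Delta)\ge\eta\Area(D)|K|s-Cs.
\end{equation}

Let $I$ be an interval of length at most $s$. Let $\mathcal G$ be the event that $N(f-\ell)$ and $N(F)$ both belong to $I$ and that $|F-u|<b$ on $\overline{D_R}$. On $\mathcal G$, applying Lemma~\ref{l:stab} to $F$ and $u$ in both orders gives
\[
\Delta\le s+|N(F)-N(u)|\le s+2\Nc(F,b)+\Nt(F)+2\Nc(u,b)+\Nt(u).
\]
So by \eqref{e:first},
\begin{equation}\label{e:good}
\E(\Delta\ind_{\mathcal G})\le Cs.
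\end{equation}
Applying Lemma~\ref{l:stab} instead to $f-\ell$ and $u$, in both orders and with $\epsilon=2|K|b$, we have almost surely
\[
\Delta\le2\Nc(f-\ell,3|K|b)+\Nt(f).
\]
We use Cauchy--Schwarz and \eqref{e:second} for the first term, and \eqref{e:first} for the second, to obtain
\begin{equation}\label{e:bad}
\E(\Delta\ind_{\mathcal G^c})\le C|K|s\,\P(\mathcal G^c)^{1/2}+Cs.
\end{equation}

Combining \eqref{e:lower}--\eqref{e:bad} and dividing by $|K|s$ yields
\[
\eta\Area(D)\le C/|K|+C\,\P(\mathcal G^c)^{1/2}.
\]
Now fix $K$ so that $C/|K|\le\eta\Area(D)/2$. Then $\P(\mathcal G^c)$ is at least a positive constant. On the other hand, if $p=\P(N(f-\ell)\notin I)$, conditions (1) and (2) give
\[
\P(\mathcal G^c)\le p+C_K\sqrt p+o(1)
\]
as $R\to\infty$, uniformly in $I$. Thus $p$ is bounded away from zero, uniformly in $I$ and large $R$.
\end{proof}

\subsection{Changing the measure and completion of the proof}
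It remains to construct $F$. To check condition (2) we use the following case of Cauchy--Schwarz: if a probability measure $Q$ has a density with respect to $P$, then for every event $A$,
\begin{equation}\label{e:cs}
Q(A)\le\|dQ/dP\|_{L^2(P)}\,P(A)^{1/2}.
\end{equation}
We fix $L\ge1$ such that $\overline D\subset B(L)$.

\subsubsection{General fields}
Let $\hat h\in L^2(\mu)$ satisfy $\hat h(-t)=\overline{\hat h(t)}$, and write
\[
h(x)=\int e^{2\pi it\cdot x}\hat h(t)\,d\mu(t),\qquad\|h\|_H^2=\int|\hat h|^2\,d\mu.
\]
The Cameron--Martin formula \cite[Chapter~14]{Jan97} says that the law of $f+h$ has density $\exp(\xi-\|h\|_H^2/2)$ with respect to the law of $f$, where under the latter $\xi$ is a centred Gaussian of variance $\|h\|_H^2$. The $L^2$ norm of this density is $\exp(\|h\|_H^2/2)$.

\begin{proof}[Proof of Theorem~\ref{t:general}]
Take $b=\sqrt{g(1/R)}/R$. By Assumption~\ref{a:spec} we have $\liminf Rb>0$ and $4\pi b^2\le\mu(B(2/R))\to0$. Given $K$, set
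\[
r=\frac1{8|K|LR},\qquad h(x)=\frac1{\pi r^2}\int_{B(r)}e^{2\pi it\cdot x}\,dt,\qquad F=f-\ell-Kbh.
\]
The function $h$ is real and $|\partial^\alpha h|\le(2\pi r)^{|\alpha|}\le1$, so $F$ is admissible for large $R$. On $\overline{D_R}$ we have $|1-h|\le2\pi rLR<1/|K|$, which gives condition (1) of Proposition~\ref{p:main}. Finally, $h$ corresponds to $\hat h=\ind_{B(r)}/(\pi r^2\rho)$, and $\rho\ge g(1/R)$ on $B(r)$. Therefore
\[
\|Kbh\|_H^2\le\frac{K^2b^2}{\pi r^2g(1/R)}=\frac{64K^4L^2}{\pi}.
\]
This bound does not depend on $R$, so \eqref{e:cs} gives condition (2).
\end{proof}

\subsubsection{The Random Plane Wave}
This field satisfies Assumption~\ref{a:basic}. Smoothness and decay are standard properties of $J_0$, and the Hessian is non-degenerate because no non-zero quadratic form vanishes on a circle. A non-trivial linear relation in $(f(0),f(x),\nabla f(0),\nabla f(x))$ would express $\exp(i(x_1\cos\theta+x_2\sin\theta))$ as a rational function of $e^{i\theta}$, which is impossible for $x\ne0$.

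By the addition theorem for Bessel functions \cite[Chapter~XI]{Wat44}, we may realise the field in polar coordinates as
\begin{equation}\label{e:bessel}
f=\xi_0J_0(r)+\sqrt2\sum_{k\ge1}J_k(r)(\xi_k\cos k\theta+\xi_{-k}\sin k\theta),
\end{equation}
with independent standard Gaussians $(\xi_k)_{k\in\mathbb Z}$. We also use the bound $|J_k(r)|\le(r/2)^k/k!$ \cite[\S3.31]{Wat44}.

\begin{proof}[Proof of Theorem~\ref{t:rpw}]
Take $b=R^{-1/2}$ and $m=\lceil3LR\rceil$. Write $f=f_1+f_2$, where $f_1$ consists of the terms of \eqref{e:bessel} involving $\xi_{-m},\dots,\xi_m$. Given $K$, set
\[
\lambda=1+Kb/\ell\qquad\text{and}\qquad F=f_1+\lambda f_2-\lambda\ell.
\]
Since $f_1$ and $f_2$ are smooth and independent and $\lambda\to1$, the field $F$ is admissible for large $R$.

For $k>m$ and $r\le LR$ we have $|J_k(r)|\le(er/(2k))^k\le2^{-k}$. Hence $\E(\sup_{\overline{D_R}}|f_2|)\le3\cdot2^{-m}\to0$. As $F-(f-\ell-Kb)=(Kb/\ell)f_2$, Markov's inequality gives condition (1) of Proposition~\ref{p:main}.

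Next, $N(F)=N(F/\lambda)$, and $F/\lambda$ is obtained from $f-\ell$ by multiplying $\xi_{-m},\dots,\xi_m$ by $\sigma=1/\lambda$. For $\sigma^2<2$, the density of $\mathcal N(0,\sigma^2)$ with respect to $\mathcal N(0,1)$ has squared $L^2$ norm
\[
\frac1{\sigma^2\sqrt{2\pi}}\int_\R e^{-x^2/\sigma^2+x^2/2}\,dx=\big(1-(1-\sigma^2)^2\big)^{-1/2}.
\]
For fixed $K$ this is $1+O(1/R)$. The product over the $2m+1=O(R)$ rescaled coordinates is therefore bounded as $R\to\infty$, and \eqref{e:cs} gives condition (2).
\end{proof}

\section{The perturbation argument}\label{s:pert}

We now prove Lemma~\ref{l:stab}. The idea is to push each closed zero line of $u$ along the gradient to the levels $\pm\epsilon$. If this succeeds, the line sweeps out an annulus which traps a component of $\{v=0\}$. If it fails, the line has run into a critical point or a tangency, and one such point can stop at most two lines.

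\begin{proof}[Proof of Lemma~\ref{l:stab}]
By a \emph{loop} we mean a component of $\{u=0\}$ lying inside $D_R$. Since $u$ is regular, each loop is a smooth simple closed curve. Let $\phi_t$ be the maximal flow of $\nabla u/|\nabla u|^2$ in the open set $U=D_R\setminus\{\nabla u=0\}$, so that
\[
u(\phi_t(x))=u(x)+t.
\]
A trajectory meets $\{u=0\}$ at most once, so different loops sweep out disjoint sets. The flow is transverse to each loop $\gamma$, so the map $(x,t)\mapsto\phi_t(x)$, $x\in\gamma$, is a local diffeomorphism wherever it is defined. Call $\gamma$ \emph{good} if $\phi_t$ is defined on all of $\gamma$ for $|t|\le\epsilon$, and \emph{bad} otherwise.

\smallskip
\noindent\emph{Step 1: there are at most $2\Nc(u,\epsilon)+\Nt(u)$ bad loops.}
Suppose that $\gamma$ is bad for the forward flow. The forward lifetime of a trajectory is lower semicontinuous in its starting point, so it attains a minimum $\tau\in(0,\epsilon]$ on $\gamma$. A trajectory from $\gamma$ with this lifetime leaves every compact subset of $U$, and so accumulates at some $z\in\overline{D_R}\setminus U$ with $u(z)=\tau$. We assign $\gamma$ to one such $z$.

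The set $A_\gamma=\bigcup_{0<t<\tau}\phi_t(\gamma)\subset D_R$ is connected and open, and it is relatively closed in $\{0<u<\tau\}$ because $\gamma$ is compact. It is therefore a component of $\{x\in\R^2:0<u(x)<\tau\}$. Since $z\in\overline{A_\gamma}$, it follows that for every neighbourhood $W\subset\{u>0\}$ of $z$ in $\R^2$,
\[
A_\gamma\text{ contains a component of }W\cap\{u<u(z)\}.
\]
If $\nabla u(z)=0$, the Morse lemma provides a $W$ for which $W\cap\{u<u(z)\}$ has at most two components. The sets $A_\gamma$ are disjoint, so at most two loops are assigned to $z$.

If $\nabla u(z)\ne0$, then $z\in\partial D_R$, and we can choose $W$ so that $W\cap\{u<u(z)\}$ is connected. So only $\gamma$ is assigned to $z$. Moreover $W\cap\{u<u(z)\}\subset A_\gamma$ does not meet $\partial D_R$. Hence $z$ is a local minimum of $u|_{\partial D_R}$, and in particular a tangency.

The remaining bad loops are treated in the same way with $-u$ in place of $u$. They are assigned to points with $-\epsilon\le u(z)<0$, so no point is used in both directions. This proves the claim.

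\smallskip
\noindent\emph{Step 2: $N(u)-N(v)$ is at most the number of bad loops.}
We use the fact that if a set meets $S$ but not $\partial S$, then one of its components lies in $S$. For a good loop $\gamma$, define its \emph{collar} to be $S_\gamma=\bigcup_{|t|\le\epsilon}\phi_t(\gamma)$. The collars are disjoint compact subsets of $D_R$, and $|u|=\epsilon$ on their boundaries. In $D_R$ we have $v>0$ where $u=\epsilon$, and $v<0$ where $u=-\epsilon$. So $\{v=0\}$ meets $S_\gamma$ but not $\partial S_\gamma$, and each collar contains a component of $\{v=0\}$. This settles the case $\star=\mathrm{LS}$.

For $\star=\mathrm{ES}$, let $E$ be a component of $\{u\ge0\}$ inside $D_R$. Its boundary is a non-empty finite union of loops, and each loop lies in only one component. So, after discarding at most one component per bad loop, we may suppose that all loops in $\partial E$ are good. Let $S_E$ be the union of $E$ with their collars. The part of such a collar where $u\ge0$ already lies in $E$, so the sets $S_E$ are disjoint compact subsets of $D_R$. Each contains a point where $u=\epsilon$. Every point of $S_E$ with $u>-\epsilon$ is interior either to $E$ or to a collar, so $u=-\epsilon$ on $\partial S_E$. Thus $\{v\ge0\}$ meets $S_E$ but not $\partial S_E$, and each $S_E$ contains a component of $\{v\ge0\}$.
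\end{proof}

\appendix
\section{Kac--Rice estimates}\label{s:kr}

The estimates in Lemma~\ref{l:mom} are of a standard kind. In particular, close pairs of critical points are handled by the classical argument for finiteness of the second moment (cf.\ \cite{EF16}), and the sharper bound of \cite{Mui20} is not required.

We use the Kac--Rice formula in the following form \cite[Theorems~6.2 and~6.4, Proposition~6.5]{AW09}. Let $(G,Y)$ be a continuous Gaussian field on an open subset of $\R^k$, where $G$ is $\R^k$-valued and $C^2$, and $G(x)$ is non-degenerate for each $x$. Then almost surely $\det\nabla G\ne0$ at every zero of $G$, and for Borel $A$ and closed $T$,
\[
\E\big(\#\{x\in A:G(x)=0,\,Y(x)\in T\}\big)
=\int_Ap_{G(x)}(0)\,\E\big(|\det\nabla G(x)|\ind_{Y(x)\in T}\bigm|G(x)=0\big)\,dx.
\]
Here $p_V$ denotes the density of $V$, and the indicator is obtained as a decreasing limit of continuous weights.

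All the integrands are bounded by one consequence of Gaussian regression. If $(V,Z)$ is a Gaussian vector with $\E(|V|^2+|Z|^2)\le M$, and the eigenvalues of $\mathrm{Cov}(V)$ are at least $1/M$, then
\begin{equation}\label{e:reg}
p_V(w)\,\E\big(1+|Z|^4\bigm|V=w\big)\le C\qquad\text{for }|w|\le M,
\end{equation}
where $C$ depends only on $M$ and the dimensions. Indeed $p_V$ is bounded, and so are the conditional mean and covariance of $Z$.

\begin{proof}[Proof of Lemma~\ref{l:mom}]
Apply the formula with $(G,Y)=(\nabla F,F)$, and condition also on the value $F(x)\in[-\epsilon,\epsilon]$. By admissibility, \eqref{e:reg} holds uniformly for $V=(F(x),\nabla F(x))$ and $Z=\nabla^2F(x)$, so the integrand is at most $C\epsilon$. This is the first bound in \eqref{e:first}. Letting $\epsilon\to0$ shows that almost surely no critical point in $\overline{D_R}$ lies on $\{F=0\}$, so $F$ is almost surely regular. For the second bound, take $G$ to be the derivative of $F$ along an edge of $D_R$, with no weight. The integrand is again bounded by \eqref{e:reg}, and there are only four corners.

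For \eqref{e:second}, in view of \eqref{e:first} it suffices to count ordered pairs of distinct critical points. We apply the formula on $\{x\ne y\}$ with $G=(\nabla f(x),\nabla f(y))$, $Y=(f(x),f(y))$ and $T=[\ell-\epsilon,\ell+\epsilon]^2$. Here $\det\nabla G=\det\nabla^2f(x)\det\nabla^2f(y)$.

Suppose that $|x-y|\ge1$. The covariance matrix of $V=(Y,G)$ is a continuous, positive definite function of $x-y$, with a positive definite limit at infinity by Assumption~\ref{a:basic}. So \eqref{e:reg} holds uniformly with $Z=(\nabla^2f(x),\nabla^2f(y))$, and the integrand is at most $C\epsilon^2$. These pairs contribute at most $CR^4\epsilon^2$.

Now suppose that $y=x+re$ with $0<r\le1$ and $|e|=1$. We discard the indicator and set
\[
V=(\nabla f(x),V'),\qquad V'=\frac{\nabla f(y)-\nabla f(x)}r=\int_0^1\nabla^2f(x+tre)e\,dt.
\]
The covariance of $V$ extends continuously to $r=0$, where $V=(\nabla f(x),\nabla^2f(x)e)$. It is non-degenerate there as well, since the gradient and Hessian of a stationary field at one point are independent. By compactness its eigenvalues are bounded below, uniformly in $(r,e)$. The third derivatives of $f$ have constant finite variances, so the vector
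\[
Z=\Big(\nabla^2f(z),\ \frac{\nabla^2f(z)e-V'}{r}\Big)_{z\in\{x,y\}}
\]
has bounded second moment. The condition $G=0$ is the same as $V=0$, and under it
\[
|\det\nabla^2f(z)|\le\|\nabla^2f(z)\|\,|\nabla^2f(z)e|\le Cr|Z|^2\qquad\text{for }z\in\{x,y\}.
\]
Since $p_G(0)=r^{-2}p_V(0)$, the powers of $r$ cancel, and by \eqref{e:reg} the integrand is bounded. These pairs contribute at most $CR^2$, which proves \eqref{e:second}.
\end{proof}

\end{document}
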